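# Critical orders for multilinear pseudo-differential operators in all Hörmander classes $S^m_{\rho,\delta}$ with $\rho<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita determined when all $N$-linear operators with symbols in $S^m_{0,0}$ map $h^{p_1}\times\dots\times h^{p_N}$ to $h^p$. We solve this problem for $S^m_{\rho,\delta}$, for all $N\ge2$, $0\le\rho<1$, $0\le\delta\le1$ and $1/p\le\sum_j 1/p_j$. We treat the targets $L^p$, $h^p$, $L^\infty$ and $bmo$, and decide every endpoint. In particular, we prove boundedness at the critical order for $N\ge3$ and $0<\rho<1$, and we show that the loss occurring for $\delta>\rho$ is sharp.

## 1. Introduction

Write $\vec\xi=(\xi_1,\dots,\xi_N)\in(\mathbb R^n)^N$. The class $S^m_{\rho,\delta}$ consists of the smooth functions with
$$|\partial_x^\alpha\partial_{\vec\xi}^{\beta}\sigma(x,\vec\xi)|\le C_{\alpha,\beta}(1+|\vec\xi|)^{m+\delta|\alpha|-\rho|\beta|}.$$
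The rough class $L^\infty S^m_\rho\supset S^m_{\rho,1}$ consists of the symbols that are only measurable in $x$ and satisfy these estimates for $\alpha=0$. For Schwartz functions $f_j$, put
$$T_\sigma(f_1,\dots,f_N)(x)=(2\pi)^{-Nn}\int e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\vec\xi)\prod_j\widehat{f_j}(\xi_j)\,d\vec\xi .$$

Let $X^q=h^q$ for $0<q<\infty$, and $X^\infty=bmo$. Throughout,
$$0<p_1,\dots,p_N\le\infty,\qquad \frac1{p_0}=\sum_{j=1}^N\frac1{p_j},\qquad p_0\le p\le\infty .$$
The restriction $p\ge p_0$ is needed even for compactly supported multipliers; see [KMT]. We say that a class is *bounded into $Y$* if each of its symbols satisfies
$$\|T_\sigma(f_1,\dots,f_N)\|_Y\le C_\sigma\prod_j\|f_j\|_{X^{p_j}}\qquad(f_j\in\mathcal S).$$

### Previous results

Put $m_0=\min\{\frac np,\frac n2\}-\sum_j\max\{\frac n{p_j},\frac n2\}$. The best results known to me are the following.

* **$\rho=\delta=0$.** Kato, Miyachi and Tomita [KMT], extending [MT1], proved that $S^m_{0,0}$ is bounded into $h^p$ if and only if $m\le m_0$. Here $h^\infty=L^\infty$. There are versions with limited smoothness [K2] and for Besov spaces [S].
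* **$N=2$, $\delta=\rho<1$, $p=p_0$.** Miyachi and Tomita [MT2, MT3] proved $H^{p_1}\times H^{p_2}\to L^p$ bounds ($BMO$ if $p=\infty$) at the sharp order $(1-\rho)m_0$. Kato [K1] treated $L^2\times L^2\to h^1$ and $L^2\times bmo\to L^2$. Kato and Shida [KS] showed that this order requires $p=p_0$ when $\rho>0$. Cao, Du and Yabuta [CDY] obtained critical-order sparse bounds, also for $N=2$.
* **$N\ge3$, $0<\delta=\rho<1$, $p=p_0$.** Park and Tomita [PT] proved the corresponding bounds for $m<(1-\rho)m_0$. They reached the critical order for $L^\infty\times\dots\times L^\infty\to BMO$, and noted that no multilinear extension of the Miyachi–Tomita theorem was known.
* **$N=2$, $\rho<\delta<1$, $p=p_0$.** Wang [W] obtained the bounds for $m\le(1-\rho)m_0-n(\delta-\rho)/\max\{p,2\}$ and posed their optimality as an open problem.
* **Rough symbols** were studied below the critical order in [MRS].

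### The theorem

Let $\tau=\max\{\rho,\delta\}$ and
$$s=\sum_{j=1}^N\Big(\rho\frac n{p_j}+(1-\rho)\max\Big\{\frac n{p_j},\frac n2\Big\}\Big),$$
$$m_c=-s+\rho\frac np+(1-\tau)\min\Big\{\frac np,\frac n2\Big\},\qquad m_*=-s+\rho n+(1-\tau)n .$$

**Theorem.** *Let $N\ge2$, $0\le\rho<1$, $0\le\delta\le1$ and $m\in\mathbb R$.*

**(a)** *For $p<\infty$, $S^m_{\rho,\delta}$ is bounded into $L^p$ if and only if $m\le m_c$.*

**(b)** *For $p<\infty$, it is bounded into $h^p$ if and only if $m\le\min\{m_c,m_*\}$, with one exception. If $p=1$, $\delta=1$ and $\rho>0$, the condition is $m<m_c$.*

**(c)** *For $p=\infty$, it is bounded into $L^\infty$ if and only if either $m<m_c$, or $m=m_c$ and at least one of the conditions $\rho=0$, $p_0\le1$ holds.*

**(d)** *For $p=\infty$, it is bounded into $bmo$ if and only if either $m<m_c$, or $m=m_c$ and at least one of the conditions $\rho=0$, $p_0\le1$, $\delta<1$ holds.*

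*The conditions are unchanged if, among the input spaces, $h^{p_j}$ is replaced by $H^{p_j}$ and $bmo$ by $L^\infty$. For $L^\infty S^m_\rho$ the conditions are the same as for $S^m_{\rho,1}$.*

The case $\rho=\delta=0$ of (b) and (c) is the main theorem of [KMT]. The following points are new.

1. The critical order $(1-\rho)m_0$ is attained for every $N\ge3$ and all exponents with $p=p_0$. Local Hardy and $bmo$ inputs are allowed, and the sharp order is also found for $p>p_0$.
2. The loss for $\delta>\rho$ is determined exactly for all $N$. This answers Wang's question. Remark 2 settles the linear version of that question as well.
3. The critical order is attained in (a) for $\delta=1$, and even for rough symbols.
4. The targets $L^p$ and $h^p$ have different critical orders exactly when $\rho(\frac1p-1)>\frac{1-\tau}2$. For example, $S^m_{1/2,1/2}$ maps $h^1\times h^1$ to $L^{1/2}$ exactly for $m\le-3n/4$, but to $h^{1/2}$ exactly for $m\le-n$.
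5. The $L^\infty$ endpoint of [KMT] persists for $\rho>0$ precisely when $\sum_j1/p_j\ge1$.

The case $\rho=1$, which belongs to Calderón–Zygmund theory, is not treated.

### Method

We use no symbolic calculus, adjoints or atoms. Each dyadic piece of the operator is controlled by a single slowly varying function, and its spectrum is spread evenly relative to that function (Lemma 1). A stopping-time inequality (Lemma 3) then sums the scales, for the inputs and for the output.

The uniform frequency decomposition, the square function estimate (3.3) and the counting of cubes for low-frequency factors come from [MT2, KMT]. Lemmas 4 and 5 are in the spirit of the Jawerth–Franke embeddings and of [PRS]. The counterexamples combine the lattice examples of [MT1, KMT] with the classical device, used by Hörmander and Ching, of shifting frequencies through the $x$-dependence of the symbol.

## 2. Notation and standard facts

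Fix $0\le\Phi\in C_c^\infty$ supported in the unit ball, with $\Phi(0)>0$. Then $\|f\|_{h^q}=\|\sup_{0<t<1}|\Phi_t*f|\|_q$. We have $h^q=L^q$ for $q>1$, and $\|f\|_q\lesssim\|f\|_{h^q}$ for bounded $f$.

Let $\varphi\in C_c^\infty$ equal $1$ for $|\xi|\le1$ and vanish for $|\xi|\ge2$. Put $S_l=\varphi(2^{-l}D)$, $\Delta_0=S_0$ and $\Delta_l=S_l-S_{l-1}$. We use the following standard facts [T, FJ].

**(F1)** For $0<q<\infty$ we have $\|f\|_{h^q}\approx\|(\sum_l|\Delta_lf|^2)^{1/2}\|_q$. Moreover, the function
$$F(x)=\sup_l\ \sup_{|y-x|\le2\sqrt n\,2^{-l}}|\Delta_lf(y)|$$
satisfies $\|F\|_q\lesssim\|f\|_{h^q}$ (Peetre's maximal inequality).

**(F2)** We have $\sup_l\|\Delta_lf\|_\infty\lesssim\|f\|_{bmo}$. For every dyadic cube $Q$ of side $2^{-K}\le1$,
$$|Q|^{-1}\int_Q\sum_{l\ge K}|\Delta_lf|^2\lesssim\|f\|_{bmo}^2 .$$

**(F3)** Suppose $y_l$ has spectrum in $\{|\xi|\approx2^l\}$, $l\ge0$. Then $\|y_l\|_{H^q}\lesssim\|y_l\|_q$ for all $q>0$. For $q\le2$, also $\|\sum_ly_l\|_{h^q}^q\lesssim\sum_l\|y_l\|_q^q$.

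For $k\ge0$ set
$$\lambda_k=2^{\lfloor k\rho\rfloor},\quad l_k=\lfloor k\tau\rfloor,\quad\Lambda_k=2^{l_k},\quad R_k=2^k/\lambda_k,\quad\theta_k=(\Lambda_k/2^k)^n .$$
Thus $\lambda_k\le\Lambda_k\le2^k$. Let $\mathcal D_k$ be the family of dyadic cubes of side $1/\lambda_k$, and let $E_k$ denote averaging over these cubes. The Hardy–Littlewood maximal operator is denoted by $\mathcal M$.

Fix $L>2n/\min\{1,p_0\}$ and put $\varepsilon=(1-\rho)n/2>0$. Define
$$w_k(x)=\lambda_k^n(1+\lambda_k|x|)^{-L},\qquad W_kf=(w_k*|f|^2)^{1/2},\qquad G_kf=\sum_{l=0}^{k+1}2^{-\varepsilon(k-l)}W_k\Delta_lf .$$

Call a function $Z\ge0$ *$k$-flat* if $Z(x)\le(1+\lambda_k|x-y|)^{NL}Z(y)$ for all $x,y$. Positive linear combinations of products of at most $2N$ functions of the form $W_kf$ are $k$-flat. A $k$-flat function is comparable to a constant on each cube of side $O(1/\lambda_k)$. Hence
$$\|Z\|_r\lesssim\lambda_k^{n/q-n/r}\|Z\|_q\qquad(0<q\le r\le\infty).\tag{2.1}$$

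If $|v|\le Z$ with $Z$ $k$-flat, and $p\le1$, then
$$\|v\|_{h^p}\lesssim\omega_k\|Z\|_p,\qquad\omega_k=\begin{cases}\lambda_k^{n/p-n},&p<1,\\1+\log\lambda_k,&p=1.\end{cases}\tag{2.2}$$
Indeed, for $Q\in\mathcal D_k$ with centre $x_Q$,
$$\sup_{t<1}\Phi_t*1_Q(x)\lesssim(1+\lambda_k|x-x_Q|)^{-n}1_{\{|x-x_Q|\le C\}}.$$
The $p$-th power of the right side has integral $O(\omega_k^p|Q|)$. Summing over $Q$ gives (2.2).

## 3. One frequency scale

Let $(\Psi_k)_{k\ge0}$ be the analogous dyadic partition of unity on $(\mathbb R^n)^N$. For $\sigma\in S^m_{\rho,\delta}$ and $f_j\in\mathcal S$, put
$$u_k=T_{\sigma\Psi_k}(f_1,\dots,f_N),\qquad Z_k=2^{km}R_k^{Nn/2}\prod_jG_kf_j .$$
The function $Z_k$ is $k$-flat. In this section we omit the index $k$ from $\lambda,\Lambda,R$. Constants are independent of $k$ and the $f_j$.

**Lemma 1.** *We can write $u_k=\sum_{\mu\in\mathbb Z^n,\,|\mu|\le CR}e^{i\lambda\mu\cdot x}v_\mu(x)$, and there are $k$-flat functions $b_\mu$ such that*
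$$|\partial^\alpha v_\mu|\le C_\alpha\Lambda^{|\alpha|}b_\mu,\tag{3.1}$$
$$\sum_{|\mu|\le t}b_\mu^2\lesssim t^nR^{-2n}Z_k^2\qquad(t\ge1).\tag{3.2}$$

*Proof.* Choose $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\mathbb Z^n}\chi(\cdot-\nu)=1$. Choose $\tilde\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}\chi$, and put $\square_\nu=\tilde\chi(D/\lambda-\nu)$. We first note that
$$\sum_\nu(W_k\square_\nu f)^2\lesssim(W_kf)^2.\tag{3.3}$$
After scaling to $\lambda=1$, the numbers $\square_\nu f(x)$ are, up to a constant, the Fourier coefficients of the periodization of $y\mapsto(\mathcal F^{-1}\tilde\chi)(y)f(x-y)$. Parseval and Cauchy–Schwarz give $\sum_\nu|\square_\nu f|^2\lesssim w_k*|f|^2$. Since $w_k*w_k\lesssim w_k$, (3.3) follows.

Put $A_j(\nu)=W_k\square_\nu S_{k+1}f_j$. For $0\le l\le k+1$, we have $\square_\nu\Delta_l=0$ unless
$$1+|\nu|\lesssim\max\{1,2^l/\lambda\}\lesssim R\,2^{-(1-\rho)(k-l)}.$$
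Expand $S_{k+1}=\sum_{l\le k+1}\Delta_l$ and use (3.3) and Cauchy–Schwarz. Pointwise in $x$, and for each fixed $c>0$, this gives
$$\sum_\nu A_j(\nu)\lesssim R^{n/2}G_kf_j,\qquad\Big(\sum_{1+|\nu|\ge cR}A_j(\nu)^2\Big)^{1/2}\lesssim_cG_kf_j.\tag{3.4}$$
In the second sum only the indices $l$ with $k-l=O_c(1)$ contribute.

Let $\Omega$ be the set of $\vec\nu$ for which $\Psi_k(\vec\xi)\prod_j\chi(\xi_j/\lambda-\nu_j)$ is not identically zero. Let $\sigma_{\vec\nu}$ be the product of this function with $\sigma$. On $\Omega$ we have $1+\max_j|\nu_j|\approx R$. With $\mu=\sum_j\nu_j$, put $V_{\vec\nu}=e^{-i\lambda\mu\cdot x}T_{\sigma_{\vec\nu}}(f_1,\dots,f_N)$. Then
$$\partial^\alpha V_{\vec\nu}=e^{-i\lambda\mu\cdot x}\,T_a(\square_{\nu_1}S_{k+1}f_1,\dots,\square_{\nu_N}S_{k+1}f_N),\qquad a=\Big(\partial_x+i\sum_j(\xi_j-\lambda\nu_j)\Big)^\alpha\sigma_{\vec\nu}.$$
The symbol $a$ has $\vec\xi$-support in a cube of side $2\lambda$, and $|\partial^\beta_{\vec\xi}a|\lesssim2^{km}\Lambda^{|\alpha|}\lambda^{-|\beta|}$. Its inverse Fourier transform in $\vec\xi$ is therefore $O(2^{km}\Lambda^{|\alpha|}\prod_jw_k(y_j))$. By Cauchy–Schwarz, (3.1) holds with
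$$v_\mu=\sum_{\vec\nu\in\Omega,\ \sum\nu_j=\mu}V_{\vec\nu},\qquad b_\mu=2^{km}\sum_{\vec\nu\in\Omega,\ \sum\nu_j=\mu}\ \prod_jA_j(\nu_j).$$

Every $\vec\nu\in\Omega$ has a component with $1+|\nu_j|\gtrsim R$. Young's inequality $\ell^2*\ell^1*\dots*\ell^1\subset\ell^2$ and (3.4) give $\|b\|_{\ell^2}\lesssim R^{-n/2}Z_k$. This proves (3.2) for $t\ge cR$, for any fixed $c>0$.

Now let $1\le t<cR$ with $c$ small, and let $|\mu|\le t$. The relation $\sum_j\nu_j=\mu$ forces *two* components to satisfy $1+|\nu_j|\gtrsim R$. Using $\ell^2*\ell^2*\ell^1*\dots*\ell^1\subset\ell^\infty$ and (3.4), we get $b_\mu\lesssim R^{-n}Z_k$. This gives (3.2) in the remaining case. ∎

**Lemma 2.** *The following estimates hold.*

1. $|u_k|+2^{-k}|\nabla u_k|\lesssim Z_k$.
2. *If $Q$ is any cube of side $1/\Gamma$ with $\Gamma\ge\Lambda$, then $|Q|^{-1}\int_Q|u_k|^2\lesssim(\Gamma/2^k)^n\inf_QZ_k^2$. In particular, $E_k|u_k|^2\lesssim\theta_kZ_k^2$.*
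3. $|S_{l_k}u_k|\lesssim\theta_kZ_k$.
4. *$E_k|\Delta_lu_k|^2\lesssim2^{-|k-l|}\theta_kZ_k^2$ for $l>l_k$.*

*The bound $|u_k|\lesssim Z_k$ also holds for $\sigma\in L^\infty S^m_\rho$.*

*Proof.* By (3.2) and Cauchy–Schwarz,
$$\sum_{|\mu|\le t}b_\mu\lesssim(t/R)^nZ_k\qquad(t\ge1).\tag{3.5}$$
This gives (1). The bound for $|u_k|$ uses (3.1) only with $\alpha=0$, which needs no regularity in $x$.

Next let $Q$ have side $1/\Gamma\le1/\lambda$. Suppose that $|\partial^\alpha z_\mu|\le\Gamma^{|\alpha|}\beta_\mu$ on $2Q$ for $|\alpha|\le n+1$, where the $\beta_\mu$ are constants. Insert a smooth cutoff adapted to $Q$, expand the square and integrate by parts. With Schur's test this gives
$$\frac1{|Q|}\int_Q\Big|\sum_\mu e^{i\lambda\mu\cdot x}z_\mu\Big|^2\lesssim\sum_{\mu,\mu'}\frac{\beta_\mu\beta_{\mu'}}{(1+\lambda|\mu-\mu'|/\Gamma)^{n+1}}\lesssim\Big(\frac\Gamma\lambda\Big)^n\sum_\mu\beta_\mu^2.\tag{3.6}$$
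Take $z_\mu=v_\mu$ and $\beta_\mu=Cb_\mu(x_0)$ for any $x_0\in Q$. Then (3.2) gives (2).

Let $K_l=2^{ln}K(2^l\cdot)$ be the kernel of $S_l$ if $l=l_k$, and of $\Delta_l$ if $l>l_k$. Then $K_l*u_k=\sum_\mu e^{i\lambda\mu\cdot x}z_\mu$, where
$$z_\mu(x)=\int K_l(y)e^{-i\lambda\mu\cdot y}v_\mu(x-y)\,dy .$$
Put $t=2^l/\lambda$. Since $2^l\ge\Lambda\ge\lambda$, integration by parts and flatness give
$$|\partial^\alpha z_\mu|\lesssim\Lambda^{|\alpha|}(1+|\mu|/t)^{-n-1}b_\mu .$$
Summing over dyadic shells in $\mu$ with (3.5) gives (3). Likewise, (3.6) with $\Gamma=\Lambda$ and (3.2) give
$$E_k|\Delta_lu_k|^2\lesssim(\Lambda/\lambda)^nt^nR^{-2n}Z_k^2=2^{(l-k)n}\theta_kZ_k^2 .$$
This proves (4) for $l\le k$.

For $l>k$, use $\int K_l=0$ and apply the mean value theorem to $y\mapsto e^{-i\lambda\mu\cdot y}\partial^\alpha v_\mu(x-y)$. Since $\lambda|\mu|+\Lambda\lesssim2^k$, we obtain $|\partial^\alpha z_\mu|\lesssim2^{k-l}\Lambda^{|\alpha|}b_\mu$. Now (3.6) and (3.2) give (4). ∎

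## 4. Summing over scales

**Lemma 3.** *Suppose $\gamma_k>0$ and $\sum_{i\ge k}\gamma_i\le C\gamma_k$ for all $k$. For $0\le\psi\in L^1$ and $t>0$,*
$$\sum_k\gamma_k\,|\{E_k\psi\ge t\gamma_k\}|\le Ct^{-1}\|\psi\|_1 .$$

*Proof.* Let $B_k$ be the set where $k$ is the first index with $E_k\psi\ge t\gamma_k$. These sets are disjoint, and $B_k$ is a union of cubes of $\mathcal D_k$. The left side is at most
$$\sum_k|B_k|\sum_{i\ge k}\gamma_i\le C\sum_k\gamma_k|B_k|\le Ct^{-1}\sum_k\int_{B_k}\psi .\qquad∎$$

**Lemma 4.** *Let $p_0\le q\le\infty$ and $g_k=R_k^{n/2-\max\{n/q,n/2\}}G_kf$.*

1. $\big\|(\|g_k\|_q)_k\big\|_{\ell^q}\lesssim\|f\|_{X^q}$.
2. *$\|(\sum_kg_k^2)^{1/2}\|_q\lesssim\|f\|_{X^q}$ if $q<\infty$ or $\rho=0$.*
3. *If $q=\infty$, then $E_K\sum_{k\ge K}g_k^2\lesssim\|f\|_{bmo}^2$ for every $K\ge0$.*

*Proof.* **The case $q<2$.** It suffices to prove (1), because $\ell^q\subset\ell^2$. Take $F$ from (F1). On each dyadic cube of side $2^{-k}$, let $F_k$ be the infimum of $F$ over that cube. Then $|\Delta_lf|\le F_k\le F$ for $l\le k+1$. Hence
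$$G_kf(x)^2\lesssim\sum_{z\in\mathbb Z^n}(1+|z|)^{-L}(E_kF_k^2)(x+z/\lambda_k).$$
Put $\gamma_k=R_k^{-n}$. Since $q/2<1$ and $Lq/2>n$,
$$\|g_k\|_q^q\lesssim\gamma_k^{1-q/2}\int(E_kF_k^2)^{q/2}\lesssim\sum_{i\in\mathbb Z}2^{iq}\gamma_k\int(d_{k,i}/\gamma_k)^{q/2},\qquad d_{k,i}=E_k1_{\{F_k>2^i\}}.$$
The set $\{F_k>2^i\}$ is a union of dyadic cubes of side $2^{-k}$. So at each point, $d_{k,i}$ is either zero or at least $\gamma_k$. Also $d_{k,i}\le E_k1_{\{F>2^i\}}$. Lemma 3 applies because $\rho<1$, and gives
$$\begin{aligned}\sum_k\|g_k\|_q^q&\lesssim\sum_i2^{iq}\sum_{r\ge0}2^{rq/2}\sum_k\gamma_k|\{d_{k,i}\ge2^r\gamma_k\}|\\&\lesssim\sum_i2^{iq}|\{F>2^i\}|\sum_{r\ge0}2^{r(q/2-1)}\lesssim\|f\|_{h^q}^q .\end{aligned}$$

**The case $2\le q<\infty$.** It suffices to prove (2). By Cauchy–Schwarz,
$$g_k^2\lesssim\sum_{l\le k+1}2^{-\varepsilon(k-l)}\,w_k*|\Delta_lf|^2.\tag{4.1}$$
Thus $\int\psi\sum_kg_k^2\lesssim\int\mathcal M\psi\sum_l|\Delta_lf|^2$ for $\psi\ge0$. The operator $\mathcal M$ is bounded on $L^{(q/2)'}$, so (F1) gives (2).

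**The case $q=\infty$.** Part (1) follows from (F2). For (3), use (4.1), which still holds. The terms with $l<K\le k$ sum to $O(\|f\|^2_{bmo})$ pointwise.

For $Q\in\mathcal D_K$ and $k\ge K$, we have $|Q|^{-1}\int_Qw_k(x-y)\,dx\lesssim w_K(x_Q-y)$. The terms with $l\ge K$ therefore contribute at most
$$C\int w_K(x_Q-y)\sum_{l\ge K}|\Delta_lf(y)|^2\,dy .$$
Split this integral over the cubes of $\mathcal D_K$, whose side lies in $[2^{-K},1]$. Then (F2) gives (3).

If $\rho=0$, the function $\sum_kg_k^2$ is $0$-flat. So (3) with $K=0$ gives (2). ∎

**Lemma 5.** *Let $\tau<1$ and $2<p<\infty$. Suppose $Z_k$ is $k$-flat, $|u_k|\lesssim Z_k$ and $E_k|u_k|^2\lesssim\theta_kZ_k^2$. Then*
$$\Big\|\sum_k|u_k|\Big\|_p\lesssim\Big(\sum_k\theta_k\|Z_k\|_p^p\Big)^{1/p}.$$

*Proof.* By flatness we may replace $Z_k$ by a comparable function that is constant on the cubes of $\mathcal D_k$, and for which both hypotheses hold with constant $1$. Let $B_{k,r}=\{|u_k|>2^{-r-1}Z_k\}$. Then
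$$|u_k|\le\sum_{r\ge0}2^{-r}Z_k1_{B_{k,r}},\qquad E_k1_{B_{k,r}}\le4^{r+1}\theta_k .$$
Give $\mathbb N_0\times\mathbb R^n$ the measure that equals $\theta_k\,dx$ on the $k$-th copy of $\mathbb R^n$. Consider the linear map
$$\psi\mapsto\big(\theta_k^{-1}E_k(\psi1_{B_{k,r}})\big)_k .$$
Its norm on $L^\infty$ is at most $4^{r+1}$. By Lemma 3 with $\gamma_k=\theta_k$, it has weak type $(1,1)$ uniformly in $r$. By Marcinkiewicz interpolation, its norm on $L^{p'}$ is $O(4^{r/p})$. Duality gives
$$\Big\|\sum_kZ_k1_{B_{k,r}}\Big\|_p\lesssim4^{r/p}\Big(\sum_k\theta_k\|Z_k\|_p^p\Big)^{1/p}.$$
Finally, $\sum_r2^{-r}4^{r/p}<\infty$ because $p>2$. ∎

## 5. Proof of sufficiency

Assume $m\le m_c$ and normalize $\|f_j\|_{X^{p_j}}=1$. Write $u=T_\sigma(f_1,\dots,f_N)=\sum_ku_k$. Since the $f_j$ are Schwartz functions, the $C^1$ norms of the $u_k$ decay rapidly. All decompositions of $u$ below therefore converge absolutely and uniformly.

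Let $g_{j,k}$ be the functions of Lemma 4 for $f=f_j$ and $q=p_j$. Put $P_k=\prod_jg_{j,k}$ and $c_k=\|P_k\|_{p_0}$. Lemma 4(1) and Hölder's inequality give
$$\|c\|_{\ell^p}\le\|c\|_{\ell^{p_0}}\lesssim1.\tag{5.1}$$
By definition, $Z_k\approx2^{k(m+s)}\lambda_k^{-n/p_0}P_k$. Hence (2.1) gives
$$\theta_k^{\min\{1/p,1/2\}}\|Z_k\|_p\lesssim2^{k(m-m_c)}c_k,\tag{5.2}$$
$$\theta_k\lambda_k^{n/p-n}\|Z_k\|_p\lesssim2^{k(m-m_*)}c_k.\tag{5.3}$$
Note that $\tau<1$ exactly when $\delta<1$.

**Case A: $\delta<1$ and $2<p<\infty$.** Lemmas 2 and 5, with (5.1) and (5.2), give $\|u\|_p\lesssim1$.

**Case B: $\delta<1$ and $p\le2$.** Write
$$u=\sum_{l\ge1}y_l+\sum_kS_{l_k}u_k,\qquad y_l=\sum_{k:\,l_k<l}\Delta_lu_k .$$
For $l>l_k$, Jensen's inequality, Lemma 2(4) and (5.2) give
$$\|\Delta_lu_k\|_p\le\|(E_k|\Delta_lu_k|^2)^{1/2}\|_p\lesssim2^{-|k-l|/2}c_k .$$
Thus $\sum_l\|y_l\|_p^p\lesssim1$. By (F3), $\sum_ly_l$ is bounded in $h^p$, and hence in $L^p$.

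Lemma 2(3) gives $\|S_{l_k}u_k\|_p\lesssim\theta_k^{1/2}c_k$, which decays geometrically. This proves (a), and also (b) for $p>1$.

For $p\le1$, (2.2) gives $\|S_{l_k}u_k\|_{h^p}\lesssim\omega_k\theta_k\|Z_k\|_p$. If $p=1$, this is $O((1+k)\theta_k^{1/2})$. If $p<1$ and $m\le m_*$, it is $O(c_k)$ by (5.3). Summing $p$-th powers proves (b).

**Case C: $\delta=1$ and $p\le1$.** Here $\theta_k=1$. From $|u_k|\lesssim Z_k$ and (2.2),
$$\|u\|_p^p\lesssim\sum_k\|Z_k\|_p^p,\qquad\|u\|_{h^p}^p\lesssim\sum_k\omega_k^p\|Z_k\|_p^p .$$
The first sum is bounded by (5.2). For $p<1$ and $m\le m_*$, the second is bounded by (5.3). For $p=1$, it is bounded by (5.2) provided $\rho=0$ or $m<m_c$.

**Case D: $\delta=1$ and $1<p<\infty$, or $p=\infty$ under the hypotheses of (c).** We show that $\|\sum_kZ_k\|_p\lesssim1$. In this case the power of $\theta_k$ in (5.2) equals $1$, and
$$Z_k\lesssim\lambda_k^{n/p-n/p_0}P_k .$$

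If $m<m_c$ or $p_0\le1$, then $\sum_k\|Z_k\|_p\lesssim1$ by (5.1) and (5.2).

If $\rho=0$, use $\sum_kP_k\le\prod_j(\sum_kg_{j,k}^2)^{1/2}$, which holds because $N\ge2$. By Lemma 4(2), $\sum_kP_k$ is bounded in $L^{p_0}$. It is $0$-flat, so it is bounded in $L^p$. This completes the sufficiency in (c).

It remains to consider $\rho>0$ and $1<p<\infty$.

*Suppose $p_0<p$.* We use Hedberg's splitting argument. The function $P^*=\sup_kP_k$ satisfies $\|P^*\|_{p_0}\lesssim1$ by (5.1), and $P_k\lesssim\lambda_k^{n/p_0}$ by (2.1). Splitting the sum at $\lambda_k^n=(P^*)^{p_0}$ gives
$$\sum_kZ_k\lesssim\sum_k\min\{\lambda_k^{n/p},\ \lambda_k^{n/p-n/p_0}P^*\}\lesssim(P^*)^{p_0/p}.$$
The right side is bounded in $L^p$.

*Suppose $p_0=p$ and two exponents, say $p_1$ and $p_2$, are finite.* Apply Hölder's inequality and Lemma 4 to
$$\sum_kP_k\le\Big(\sum_kg_{1,k}^2\Big)^{1/2}\Big(\sum_kg_{2,k}^2\Big)^{1/2}\prod_{j\ge3}\sup_kg_{j,k}.$$

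*Suppose $p_0=p$ and only one exponent, say $p_1=p$, is finite.* Then $P_k\lesssim g_{1,k}g_{2,k}$. We use the stopping argument from tent space theory [CMS]. Put $B_K=\{\sum_{k\ge K}g_{2,k}^2\le C_0\}$. For $C_0$ large, Lemma 4(3) gives $E_K1_{B_K}\ge\frac12$. Considering the first $K$ with $x\in B_K$ shows that $\sum_kg_{2,k}^21_{B_k}\le C_0$. For $\psi\ge0$, flatness now yields
$$\sum_k\int P_k\psi\lesssim\sum_k\int g_{1,k}g_{2,k}1_{B_k}E_k\psi\lesssim\int\Big(\sum_kg_{1,k}^2\Big)^{1/2}\mathcal M\psi\lesssim\|\psi\|_{p'}.$$

Cases C and D use only $u=\sum_k u_k$ and $|u_k|\lesssim Z_k$. They therefore apply to $L^\infty S^m_\rho$ as well.

**Case E: the target $bmo$.** For $\delta=1$, the sufficiency in (d) follows from (c). Let $\delta<1$. By (5.2), $Z_k\lesssim1$. Let $Q$ be any cube of side $2^{-K}$, $K\ge0$.

For $k\le K$, Lemma 2(1) shows that the oscillation of $u_k$ on $Q$ is $O(2^{k-K})$. For $k>K$, divide $Q$ into cubes of side $1/\max\{2^K,\Lambda_k\}$. Lemma 2(2) gives
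$$|Q|^{-1}\int_Q|u_k|\lesssim2^{(K-k)n/2}+\theta_k^{1/2}.$$
Summing over $k$ bounds the mean oscillation of $u$ on $Q$. For $K=0$, since $|u_0|\lesssim1$, it also bounds the mean of $|u|$. Thus $\|u\|_{bmo}\lesssim1$. ∎

**Remark 1.** Cases A, B and E use only part (1) of Lemma 4. For $q\ge2$, that part holds with the Besov norm of $B^0_{q,q}$ on the right, because $\|W_kf\|_q\lesssim\|f\|_q$. Hence, for $\delta<1$, parts (a), (b) and (d) remain true with the larger input space $B^0_{p_j,p_j}$ whenever $2\le p_j\le\infty$.

## 6. Proof of necessity

We assume boundedness only on the smaller input spaces $H^{p_j}$, with $H^\infty=L^\infty$.

The operator norms are then uniformly bounded on bounded subsets of the Fréchet space $S^m_{\rho,\delta}$. Indeed, convergence of symbols implies uniform convergence of $T_\sigma(f_1,\dots,f_N)$ for Schwartz $f_j$. By Fatou's lemma, the sets $\{\sigma:\|T_\sigma\|\le C\}$ are closed. Baire's theorem gives the claim.

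We use the Rudin–Shapiro signs [R]. For every $J\ge1$, there are $J$ signs with $\|\sum_{\nu=0}^{J-1}\pm e^{i\nu x}\|_\infty\le C\sqrt J$. Tensor products give the bound $CJ^{n/2}$ on any cube of $J^n$ lattice points.

### 6.1. The construction

Choose $0\le\phi\in\mathcal S$ such that $\operatorname{supp}\widehat\phi\subset[-\frac14,\frac14]^n$, $\phi\ge1$ on $[-\pi,\pi]^n$, and $\phi(y_0)=0$ for some $y_0$. For example, take $C|\phi_0(ax)\cos(ax_1)|^2$ with $\widehat{\phi_0}\in C_c^\infty$, $\phi_0(0)\ne0$ and $a$ small. Choose $\eta\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on $[-\frac14,\frac14]^n$.

Fix $k$, and omit it from $\lambda,\Lambda,R,\theta$. Put
$$I_j=[2R,3R)^n\cap\mathbb Z^n\quad(j<N),\qquad I_N=[-3NR,-R]^n\cap\mathbb Z^n .$$
Each $\mu\in[0,R)^n\cap\mathbb Z^n$ has exactly $R^{n(N-1)}$ representations $\mu=\sum_j\nu_j$ with $\nu_j\in I_j$.

Define coefficients $a_{j,\nu}$ as follows.

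* If $p_j\ge2$, take Rudin–Shapiro signs on $I_j$, and zero elsewhere.
* If $p_j<2$, take $a_{j,\nu}=\zeta(\nu/R)$, where $\zeta\in C_c^\infty(\{|\xi|_\infty>\frac12\})$ equals $1$ for $1\le|\xi|_\infty\le3N$.

In both cases $a_{j,\nu}^2=1$ on $I_j$. Define $f_{j,k}\in\mathcal S$ by
$$f_{j,k}(x-y_0/\lambda)=\lambda^{n/p_j}R^{\max\{n/p_j,n/2\}-n}\,\phi(\lambda x)\sum_\nu a_{j,\nu}e^{i\lambda\nu\cdot x}.$$
If $p_j\ge2$, then $|f_{j,k}(x)|\lesssim\lambda^{n/p_j}\phi(\lambda x+y_0)$. If $p_j<2$, Poisson summation bounds the trigonometric sum by $C_MR^n(1+R\operatorname{dist}(\lambda x,2\pi\mathbb Z^n))^{-M}$ for every $M$. Consequently, for $0<r\le\infty$,
$$\|f_{j,k}\|_r\lesssim t_{j,k}^{1/p_j-1/r},\qquad t_{j,k}=\begin{cases}\lambda_k^n,&p_j\ge2,\\2^{kn},&p_j<2.\end{cases}\tag{6.1}$$
The spectrum of $f_{j,k}$ lies in $\{|\xi|\approx2^k\}$. So $\|f_{j,k}\|_{H^{p_j}}\lesssim1$ by (F3).

Let $d=\Lambda/\lambda$. Write each lattice point $\mu\in[0,R)^n$ as $\mu=d\mu'+\mu''$, with lattice points $\mu'\in[0,R/d)^n$ and $\mu''\in[0,d)^n$. There are $1/\theta$ values of $\mu'$. Given numbers $|\beta_{\mu'}|\le1$, define
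$$\sigma_k(x,\vec\xi)=2^{km}e^{-iy_0\cdot\sum_j\xi_j/\lambda}\sum_{\mu}\beta_{\mu'}e^{-i\lambda\mu''\cdot x}\sum_{\substack{\nu_j\in I_j\\\sum\nu_j=\mu}}\ \prod_ja_{j,\nu_j}\,\eta(\xi_j/\lambda-\nu_j).$$
The summands have disjoint $\vec\xi$-supports, on which $|\xi_j|\approx2^k$ for every $j$. If $\delta\le\rho$, then $\mu''=0$. Otherwise $|\lambda\mu''|\lesssim2^{k\delta}$. Hence the $\sigma_k$ form a bounded subset of $S^m_{\rho,\delta}$.

Counting representations gives
$$U_k:=T_{\sigma_k}(f_{1,k},\dots,f_{N,k})=Y_k\,\theta\,\phi(\lambda x)^N\,\Pi(\Lambda x),\qquad\Pi(x)=\sum_{\mu'}\beta_{\mu'}e^{i\mu'\cdot x},\tag{6.2}$$
where
$$Y_k=2^{km}\lambda^{n/p_0}R^{\sum_j\max\{n/p_j,n/2\}}\approx2^{k(m+s)}.$$
By assumption, the $U_k$ are uniformly bounded in the target space.

### 6.2. The condition $m\le m_c$

Since $d$ is an integer, $\|U_k\|_p\gtrsim Y_k\theta\lambda^{-n/p}\|\Pi\|_{L^p(\mathbb T^n)}$.

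For $p\ge2$, take $\beta\equiv1$. Then $|\Pi|\gtrsim1/\theta$ on a set of measure $\approx\theta$, so $\|\Pi\|_p\gtrsim\theta^{1/p-1}$.

For $p<2$, take Rudin–Shapiro signs. The inequality $\|\Pi\|_2^2\le\|\Pi\|_p^p\|\Pi\|_\infty^{2-p}$ gives $\|\Pi\|_p\gtrsim\theta^{-1/2}$.

In both cases,
$$\|U_k\|_p\gtrsim Y_k\lambda^{-n/p}\theta^{\min\{1/p,1/2\}}\approx2^{k(m-m_c)}.$$
Thus $m\le m_c$ is necessary for the targets $L^p$, $h^p$ and $L^\infty$.

The spectrum of $U_k$ lies in $\{|\xi|\lesssim2^k\}$, so (F2) gives $\|U_k\|_\infty\lesssim(1+k)\|U_k\|_{bmo}$. Hence $m\le m_c$ is necessary for $bmo$ too.

### 6.3. The additional conditions for $h^p$

Take $\Pi=1$. Then $U_k=Y_k\theta\phi(\lambda x)^N\ge0$, and
$$\sup_{t<1}\Phi_t*U_k(x)\gtrsim Y_k\theta(1+\lambda|x|)^{-n}\qquad(|x|\le c).$$
Since $Y_k\theta\lambda^{-n}\approx2^{k(m-m_*)}$, we obtain
$$\|U_k\|_{h^p}\gtrsim2^{k(m-m_*)},\qquad\|U_k\|_{h^1}\gtrsim2^{k(m-m_*)}\log\lambda_k .$$
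Thus $m\le m_*$ is necessary, and the inequality must be strict if $p=1$ and $\rho>0$. When $p=\delta=1$ we have $m_c=m_*$. This completes (a) and (b).

### 6.4. The endpoint $p=\infty$

Let $\rho>0$, $p_0>1$ and $m=m_c=-s$. Then $Y_k\approx1$ and every $p_j>1$. Take $\beta\equiv1$.

Fix a large integer $\kappa$. For a finite set $\mathcal K\subset\kappa\mathbb N$, put
$$\sigma=\sum_{k\in\mathcal K}\sigma_k,\qquad f_j=\sum_{k\in\mathcal K}f_{j,k}.$$
The frequency annuli for different $k\in\mathcal K$ are disjoint. Hence these symbols $\sigma$ form a bounded subset of $S^m_{\rho,\delta}$, and $T_\sigma(f_1,\dots,f_N)=\sum_{k\in\mathcal K}U_k$.

We claim that $\|f_j\|_{p_j}\lesssim|\mathcal K|^{1/p_j}$. Suppose first that $q=p_j<\infty$. By (6.1) and the geometric growth of $t_{j,k}$,
$$|f_j|^q\le q\sum_{k\in\mathcal K}|f_{j,k}|\Big(\sum_{i\in\mathcal K,\,i\le k}|f_{j,i}|\Big)^{q-1}\lesssim\sum_{k\in\mathcal K}t_{j,k}^{1-1/q}|f_{j,k}| .$$
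By (6.1) with $r=1$, each term has integral $O(1)$. If $p_j=\infty$, then $\phi(y_0)=0$ gives
$$|f_j(x)|\lesssim\sum_k\min\{\lambda_k|x|,(\lambda_k|x|)^{-1}\}\lesssim1 .$$
This proves the claim.

By (6.2), $U_k(0)\ge Y_k\gtrsim1$. Boundedness into $L^\infty$ would therefore imply $|\mathcal K|\lesssim|\mathcal K|^{1/p_0}$. This fails for large $|\mathcal K|$, which completes (c).

Finally, suppose also that $\delta=1$. Then $\theta_k=1$ and $U_k=Y_k\phi(\lambda_kx)^N$. For large $K$, take
$$\mathcal K=\kappa\mathbb N\cap\Big[K,\frac{2K}{1+\rho}\Big],$$
and replace $\sigma$ by $e^{i2^Kx_1}\sigma$. These symbols remain bounded in $S^m_{\rho,1}$, because $k\ge K$ on $\mathcal K$.

The output is $U=e^{i2^Kx_1}\sum_{k\in\mathcal K}U_k$. Its spectrum lies within distance $O(2^{2\rho K/(1+\rho)})=o(2^K)$ of $(2^K,0,\dots,0)$. By (F2),
$$\|U\|_{bmo}\gtrsim\|U\|_\infty\gtrsim|\mathcal K| .$$
Since $|\mathcal K|\to\infty$ as $K\to\infty$, we reach the same contradiction. This completes (d) and the proof of the Theorem. ∎

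**Remark 2 (linear operators).** Sections 6.1 and 6.2 also work for $N=1$. Take $I_1=[2R,3R)^n\cap\mathbb Z^n$, and replace the relation $\sum\nu_j=\mu$ by $\nu_1=\mu+(2R,\dots,2R)$. Then (6.2) holds up to a unimodular exponential factor. Thus, if all linear operators with symbols in $S^m_{\rho,\delta}$ map $H^p$ to $L^p$, where $0<p<\infty$ and $\rho<1$, then
$$m\le-n(1-\rho)\Big|\frac1p-\frac12\Big|-\frac{n\max\{\delta-\rho,0\}}{\max\{p,2\}} .$$
For $1<p<\infty$ and $\delta<1$, this is the sufficient condition recalled in [W]. Its optimality for $p\ne2$ and $\delta>\rho$ is listed there as unresolved.
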